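\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bff}{\boldsymbol{f}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Periods, recurrences and growth of $T$-systems]{Periods, Linear Recurrences and Growth of Bipartite $T$-systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bipartite recurrent exchange matrix is given by two commuting generalized Cartan matrices. Chin proved that its $T$-system is periodic exactly when both are of finite type, and that the period then divides the sum of the two Coxeter numbers. We determine the behavior of the $T$-system for every commuting pair. If both matrices are of finite type, we find the exact period. If one is finite and one is affine, the $T$-system satisfies linear recurrences. If both are affine, its degrees grow quadratically. In all other cases they grow exponentially, at a rate that we compute. This proves the linear recurrence and growth conjectures of Pylyavskyy and Galashin--Pylyavskyy, and extends them to skew-symmetrizable matrices. We also prove Chin's two conjectures on the number of colored tropical mutations. No classification of commuting pairs is used.
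\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Zamolodchikov periodicity and integrability}
When a fixed sequence of mutations is repeated, the degrees of the resulting cluster variables usually grow exponentially. This paper finds all exceptions for the bipartite mutation sequence, and describes what happens in each of them.

Let $B$ be an $n\times n$ skew-symmetrizable integer matrix whose indices are colored white ($\eta_k=0$) and black ($\eta_k=1$). It is \emph{bipartite} if $b_{ij}=0$ whenever $\eta_i=\eta_j$. It is then \emph{recurrent} if the mutations $\mu_\circ$ at all white indices and $\mu_\bullet$ at all black indices both send $B$ to $-B$. Such a matrix is encoded by two commuting generalized Cartan matrices $2I-\Gamma$ and $2I-\Delta$ (see Section~\ref{sec:T}). The cluster variables obtained by alternating $\mu_\circ$ and $\mu_\bullet$ form the \emph{$T$-system}
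\begin{equation}\label{eq:T}
T_k(t+1)T_k(t-1)=\prod_i T_i(t)^{\Gamma_{ik}}+\prod_j T_j(t)^{\Delta_{jk}},\qquad T_k(\eta_k)=x_k,
\end{equation}
in which $T_k(t)$ is defined for $t\equiv\eta_k \pmod 2$. Its \emph{period}, if there is one, is the least $N\geq1$ such that $T_k(t+2N)=T_k(t)$ for all $k$ and $t$.

Keller \cite{Kel} proved periodicity for tensor products of two Dynkin diagrams, and Galashin--Pylyavskyy \cite{GP1} classified the periodic quivers. Chin \cite[Theorem~1.1]{Chi25} treated all skew-symmetrizable matrices: the $T$-system is periodic exactly when $\Gamma$ and $\Delta$ are of finite type, and the period divides the sum $h_\Gamma+h_\Delta$ of their Coxeter numbers. The exact period was left open there. The sequel \cite{Chi26} shows that shifting time by $h_\Gamma+h_\Delta$ permutes the cluster variables, and examines when this permutation is trivial.

Less is known beyond finite type. Pylyavskyy \cite{Pyl} and Galashin--Pylyavskyy \cite{GP2}, \cite[Conjecture~1.7]{GP3} conjectured that the $T$-system of a quiver satisfies linear recurrences in the affine $\boxtimes$ finite case, and that its values grow like $\exp(ct^2)$ in the affine $\boxtimes$ affine case. The papers \cite{GP2,GP3} classify these quivers, show that no other nonperiodic quiver has linear recurrences, and show that quivers outside the three classes have nonzero algebraic entropy. Linear recurrences were obtained for affine quivers, that is, for $\Delta=0$ \cite{ARS,KS}, and for products of type $\hat A\otimes A$ \cite{Pyl,GP2}. The growth conjecture was proved in \cite{GP3} for twists, and when all components have type $A$ or $\hat A$.

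\subsection{The main theorem}
Throughout, $B$ is bipartite, recurrent and connected, and $n\geq2$. Let $\gamma$ and $\delta$ be the spectral radii of $\Gamma$ and $\Delta$. The components of $\Gamma$ are all finite, all affine or all indefinite according as $\gamma<2$, $\gamma=2$ or $\gamma>2$, and likewise for $\Delta$. Since \eqref{eq:T} is symmetric in $\Gamma$ and $\Delta$, we assume $\gamma\geq\delta$.

In finite type, let $P_\Gamma$ be the involution of $[n]$ that acts on each component of $\Gamma$ as the diagram automorphism $-w_0$. It is nontrivial exactly on the components $A_m$ ($m\geq2$), $D_{2m+1}$ and $E_6$. Define $P_\Delta$ in the same way. The \emph{degree} of a Laurent polynomial is the largest value of $\sum_i|\alpha_i|$ over its monomials $x^\alpha$. Limits are taken as $t\to+\infty$ with $t\equiv\eta_k$.

\begin{theorem}\label{thm:main}
The following hold for every $k\in[n]$.
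\begin{enumerate}
\item If $\gamma<2$, then $T_k(t+h_\Gamma+h_\Delta)=T_{P_\Gamma P_\Delta(k)}(t)$. The period equals $(h_\Gamma+h_\Delta)/2$ if $P_\Gamma=P_\Delta$, and equals $h_\Gamma+h_\Delta$ otherwise.
\item If $\gamma=2>\delta$, then there are $M\geq1$ and $J_0,\dots,J_{M-1}\in\Q(x)$, invariant under the time shift $t\mapsto t+2$, such that $J_0\neq0$ and
\[T_k(t+2M)=\sum_{j=0}^{M-1}J_j\,T_k(t+2j)\qquad\text{for all integers }t\equiv\eta_k.\]
Moreover $\deg T_k(t)=\Theta(t)$, and $t^{-1}\log T_k(t)$ has a finite positive limit for every $x\in\R^n_{>0}$.
\item If $\gamma=\delta=2$, then $t^{-2}\deg T_k(t)$ has a finite positive limit, and so does $t^{-2}\log T_k(t)$ for every $x\in\R_{>0}^n$.
\item If $\gamma=\kappa+\kappa^{-1}$ with $\kappa>1$, then $t^{-1}\log\deg T_k(t)\to\log\kappa$. At $x=(1,\dots,1)$ we also have $t^{-1}\log\log T_k(t)\to\log\kappa$.
\end{enumerate}
In particular, the $T$-system is periodic exactly in case (1), satisfies linear recurrences exactly in cases (1)--(2), and has zero algebraic entropy exactly in cases (1)--(3).
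\end{theorem}

The last sentence follows from the degree estimates. Indeed, a linear recurrence over $\Q(x)$ forces the highest and lowest exponents of each $x_i$ to be $O(t)$.

\begin{remark}
The initial values in (4) cannot be arbitrary. For a $4$-cycle of triple arrows, every relation has the form $TT'=U^3+V^3$, so the constant $1/2$ is a solution.
\end{remark}

Our second result concerns the \emph{tropical $T$-system}, defined for $\lambda\in\R^n$ by
\begin{equation}\label{eq:tropT}
\bt^\lambda_k(t+1)+\bt^\lambda_k(t-1)=\max\Big(\sum_i\Gamma_{ik}\bt^\lambda_i(t),\ \sum_j\Delta_{jk}\bt^\lambda_j(t)\Big),\qquad \bt_k^\lambda(\eta_k)=\lambda_k.
\end{equation}
The relation at $(k,t)$ is a \emph{$\Gamma$-mutation} if the first sum is strictly larger, and a \emph{$\Delta$-mutation} if the second is. For generic $\lambda$ there are no ties.

\begin{theorem}\label{thm:color}
Let $\lambda\in\R^n$.
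\begin{enumerate}
\item If $\gamma<2$ and there are no ties, then any $h_\Gamma+h_\Delta$ consecutive time steps contain exactly $nh_\Gamma/2$ $\Gamma$-mutations and $nh_\Delta/2$ $\Delta$-mutations.
\item If $\gamma\geq2>\delta$, then there are at most $nh_\Delta/2$ $\Delta$-mutations over all $t\in\Z$.
\end{enumerate}
\end{theorem}

Part (1) proves \cite[Conjecture~6.1]{Chi25}. This was known for $\Lambda\otimes A_1$ by Chin--Pylyavskyy \cite{CP}, and for tensor products of simply-laced diagrams by Chen \cite{Che}. Part (2) proves \cite[Conjecture~6.4]{Chi25} with half of the conjectured bound.

Section~\ref{sec:prelim} fixes notation and solves the tropical $Y$-system for initial data of constant sign. Section~\ref{sec:period} deduces the exact period. Section~\ref{sec:F} bounds the $F$-polynomials and proves part (4) of Theorem~\ref{thm:main}. The two main steps come next. In Section~\ref{sec:linear} we obtain linear recurrences by comparing the degree of a Hankel determinant with its order of vanishing. In Section~\ref{sec:quad} we obtain quadratic growth from convexity, by writing any initial condition as a sum of two for which the tropical dynamics is linear. Theorem~\ref{thm:color} is proved in Section~\ref{sec:color}.

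\section{Preliminaries}\label{sec:prelim}
\subsection{Commuting pairs}\label{sec:T}
Write $[a]_+=\max(a,0)$. Inequalities and functions such as $[\,\cdot\,]_+$ and $\log$ apply to vectors entrywise. A family $a_k(t)$ that is defined for one parity of $t+\eta_k$ is regarded as a row vector $a(t)$, with zeros in the other positions. The standard basis vectors $e_k$, roots and exponent vectors are columns.

Let $E_\circ$ and $E_\bullet$ be the diagonal projections onto the white and black coordinates, and let $E=E_\circ-E_\bullet$. There are unique nonnegative matrices $\Gamma,\Delta$ with disjoint supports such that
\[B=E(\Gamma-\Delta).\]
Both anticommute with $E$. The mutation rule shows that $B$ is recurrent if and only if $\Gamma\Delta=\Delta\Gamma$ \cite[Section~4]{Chi25}. A skew-symmetrizer of $B$ symmetrizes both $\Gamma$ and $\Delta$, so they are simultaneously diagonalizable over $\R$.

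The matrix $\Gamma+\Delta$ is irreducible. Let $v$ (a row) and $w$ (a column) be its positive Perron--Frobenius eigenvectors. The lines they span are preserved by $\Gamma$ and $\Delta$, so
\[v\Gamma=\gamma v,\qquad v\Delta=\delta v,\qquad \Gamma w=\gamma w,\qquad \Delta w=\delta w.\]
Hence every component of $\Gamma$ has spectral radius $\gamma$, which determines its type \cite[Theorem~4.3]{Kac}. If $\gamma<2$, then $\gamma=2\cos(\pi/h_\Gamma)$, where $h_\Gamma$ is the Coxeter number of each component. Otherwise we put $h_\Gamma=\infty$. The same applies to $\Delta$.

\subsection{Chebyshev polynomials}
Define $\phi_t(z)$ for $t\in\Z$ by $\phi_0=0$, $\phi_1=1$ and $\phi_{t+1}+\phi_{t-1}=z\phi_t$. The polynomial $\phi_t$ has the parity of $t-1$, and
\[\phi_{-t}=-\phi_t,\qquad \phi_t(2\cos\theta)=\frac{\sin t\theta}{\sin\theta},\qquad \phi_t(2)=t.\]
If $a(0)=a(1)=0$ and $a(t+1)+a(t-1)=a(t)\Gamma+p(t)$ for $t\geq1$, then
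\begin{equation}\label{eq:green}
a(t)=\sum_{s=1}^{t-1}p(s)\,\phi_{t-s}(\Gamma).
\end{equation}
Put
\[C_\Gamma(t)=E_\circ\phi_t(\Gamma)+E_\bullet\phi_{t-1}(\Gamma),\qquad c_k(t)=\big(\phi_t(\Gamma)+\phi_{t-1}(\Gamma)\big)e_k.\]
By parity, column $k$ of $C_\Gamma(t)$ is $c_k(t)$ if $t\not\equiv\eta_k$, and is zero otherwise. Define $C_\Delta(t)$ in the same way. The following standard facts hold equally for $\Delta$.

\begin{lemma}\label{lem:cheb}
Let $h=h_\Gamma$.
\begin{enumerate}
\item For $1\leq t\leq h$, the vector $c_k(t)$ is a positive root and $\phi_t(\Gamma)\geq0$.
\item If $h<\infty$, then $\phi_h(\Gamma)=0$ and $\phi_{h-1}(\Gamma)=-\phi_{h+1}(\Gamma)=P_\Gamma$. In particular $P_\Gamma$ commutes with $\Gamma$ and $\Delta$, and it exchanges the colors exactly when $h$ is odd.
\item If $\gamma=2$, let $\Pi_\pm$ be the spectral projections of $\Gamma$ for the eigenvalues $\pm2$. There is an even $L>0$ such that $\phi_t(\Gamma)-t\big(\Pi_++(-1)^{t-1}\Pi_-\big)$ is $L$-periodic in $t\in\Z$.
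\end{enumerate}
\end{lemma}
\begin{proof}
The two summands of $c_k(t)$ are supported on opposite colors. The product of the simple reflections of the color of the second summand replaces $\phi_{t-1}(\Gamma)e_k$ by $\phi_{t+1}(\Gamma)e_k$, so it sends $c_k(t)$ to $c_k(t+1)$. As $c_k(1)=e_k$, each $c_k(t)$ is a real root, and is therefore positive or negative. For $1\leq t\leq h$ we have $vc_k(t)=(\phi_t(\gamma)+\phi_{t-1}(\gamma))v_k>0$. This proves (1).

If $h<\infty$, then $v\phi_h(\Gamma)=0$, so $\phi_h(\Gamma)=0$ by (1). The alternating product of $h$ of the above factors is $w_0$ \cite[Ch.~V, \S6, Exercise~2]{Bou}. Thus $\phi_{h+1}(\Gamma)e_k=c_k(h+1)=-P_\Gamma e_k$, which proves (2).

If $\gamma=2$, the eigenvalues of $\Gamma$ are algebraic integers with all conjugates in $[-2,2]$. By Kronecker's theorem they have the form $2\cos\theta$ with $\theta\in\pi\Q$. This proves (3).
\end{proof}

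\subsection{Tropical $Y$-systems}
Tropical mutation at $k$ acts on a row vector $u\in\R^n$ by
\begin{equation}\label{eq:mut}
u'_k=-u_k,\qquad u_j'=u_j+[b_{kj}]_+u_k-b_{kj}[u_k]_+\quad(j\neq k).
\end{equation}
Define $\by^u_k(t)$ for $t\not\equiv\eta_k$ by $\by^u(1)=uE_\circ$, $\by^u(0)=-uE_\bullet$ and
\begin{equation}\label{eq:tropY}
\by^u(t+1)+\by^u(t-1)=\by^u(t)\Gamma+[\by^u(t)]_+(\Delta-\Gamma).
\end{equation}
Then $\by^u(t+1)-\by^u(t)$ is the image of $u$ under the first $t$ of the mutations $\mu_\circ,\mu_\bullet,\mu_\circ,\dots$. The right side of \eqref{eq:tropY} is $\by^u(t)\Gamma$ if $\by^u(t)\leq0$, and is $\by^u(t)\Delta$ if $\by^u(t)\geq0$. Multiplying \eqref{eq:tropT} by $\Delta-\Gamma$ and using $\Gamma\Delta=\Delta\Gamma$ gives
\begin{equation}\label{eq:TtoY}
\bt^\lambda(t)(\Delta-\Gamma)=\by^{\lambda B}(t).
\end{equation}

The next lemma is a form of the factorization property found by Nakanishi \cite{Nak11} for tensor products. In the periodic case it corresponds to the maximal green sequences of \cite{Chi26}.

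\begin{lemma}\label{lem:explicit}
Let $u\geq0$. Then $\by^u(t)=uC_\Delta(t)$ for $0\leq t\leq h_\Delta+1$. If $h_\Delta<\infty$, then also
\[\by^u(h_\Delta+s)=-uC_\Gamma(s)P_\Delta\qquad\text{for }0\leq s\leq h_\Gamma+1.\]
For $u\leq0$, the same formulas hold with $\Gamma$ and $\Delta$ interchanged.
\end{lemma}
\begin{proof}
The sequence $uC_\Delta(t)$ has the right initial values, satisfies the linear recurrence with matrix $\Delta$, and is nonnegative for $1\leq t\leq h_\Delta$. It therefore solves \eqref{eq:tropY} for those $t$. By Lemma~\ref{lem:cheb}(2), the two formulas agree at $s=0,1$. The second one satisfies the linear recurrence with matrix $\Gamma$ and is nonpositive for $1\leq s\leq h_\Gamma$, so it continues the solution. The case $u\leq0$ is symmetric.
\end{proof}

\subsection{Principal coefficients}
We use three known results, valid for all skew-symmetrizable matrices. The $C$-matrices and $F$-polynomials are those of \cite{FZ}.

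\begin{theorem}[{\cite[Propositions~3.6 and~5.1]{FZ}, \cite{GHKK}}]\label{thm:F}
The $F$-polynomials lie in $\Z_{\geq0}[y_1,\dots,y_n]$. They equal $1$ in the initial seed. Mutation at $k$, in a seed with exchange matrix $(b_{ij})$ and $c$-vector $c_k$, gives
\[F_kF_k'=y^{[c_k]_+}\prod_iF_i^{[b_{ik}]_+}+y^{[-c_k]_+}\prod_iF_i^{[-b_{ik}]_+}.\]
\end{theorem}

\begin{theorem}[\cite{Nak21}]\label{thm:sync}
Let $\pi$ be a permutation of $[n]$. A seed of the coefficient-free cluster pattern has cluster $(x_{\pi(1)},\dots,x_{\pi(n)})$ if and only if its $C$-matrix has columns $e_{\pi(1)},\dots,e_{\pi(n)}$.
\end{theorem}

The third result is the mutation invariance of the support of the cluster scattering diagram. It is needed only in Section~\ref{sec:color}.

\begin{theorem}[{\cite[Theorem~1.24]{GHKK}; see also \cite[Section~4]{Rea}}]\label{thm:walls}
To each exchange matrix $B$ one can attach a set $\mathfrak D(B)\subset\R^n$ with the following properties. It contains the coordinate hyperplanes. It lies in the union of the hyperplanes $\{u: u\beta=0\}$ with $0\neq\beta\in\Z^n_{\geq0}$. The map \eqref{eq:mut} sends $\mathfrak D(B)$ onto $\mathfrak D(\mu_kB)$.
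\end{theorem}

Let $\Sigma_t$ be the seed reached after $t$ bipartite mutations. Its exchange matrix is $(-1)^tB$, and its cluster consists of the variables $T_k(t)$ and $T_k(t+1)$. The negatives of the rows of a $C$-matrix mutate by \eqref{eq:mut}. By Lemma~\ref{lem:explicit} with $u\leq 0$, the $C$-matrix of $\Sigma_t$ is therefore $C(t+1)-C(t)$, where
\begin{equation}\label{eq:C}
C(t)=C_\Gamma(t)\quad(0\leq t\leq h_\Gamma+1),\qquad C(h_\Gamma+s)=-C_\Delta(s)P_\Gamma\quad(0\leq s\leq h_\Delta+1).
\end{equation}
The second formula applies when $h_\Gamma<\infty$.

\section{The exact period}\label{sec:period}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Put $H=h_\Gamma+h_\Delta$ and $\pi=P_\Gamma P_\Delta$. By Lemma~\ref{lem:cheb}(2), $\pi$ is an involution that commutes with $\Gamma$ and $\Delta$, and it exchanges the colors exactly when $H$ is odd. By \eqref{eq:C}, the $C$-matrix of $\Sigma_H$ is $(E_\circ+E_\bullet)P_\Delta P_\Gamma=\pi$. Theorem~\ref{thm:sync} gives $T_k(t+H)=T_{\pi(k)}(t)$ for $t=0,1$. Both sides satisfy \eqref{eq:T}, so they agree for all $t$.

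The matrices $C(t+1)$ and $C(t)$ occupy disjoint sets of columns. For $0<t\leq h_\Gamma$ the matrix $-C(t)$ has a negative entry, and for $h_\Gamma\leq t<H$ the matrix $C(t+1)$ has one. By Theorem~\ref{thm:sync}, no $\Sigma_t$ with $0<t<H$ has the same unordered cluster as $\Sigma_0$. The unordered cluster depends only on $t$ modulo $H$, so $2N$ is a multiple of $H$. Thus $2N=H$ if $\pi$ is the identity, in which case $H$ is even, and $2N=2H$ otherwise.
\end{proof}

\begin{example}
We use the names of \cite{Chi25}. A tensor product has period $H/2$ exactly when $w_0=-1$ in both factors. In $E_6\ast E_6$, the involutions $P_\Gamma$ and $P_\Delta$ both flip each copy of $E_6$, so the period is $(12+4)/2=8$. In $A_5\ast D_4$, their product exchanges two leaves of $D_4$, so the period is $6+4=10$.
\end{example}

\section{Growth of $F$-polynomials}\label{sec:F}
In Sections~\ref{sec:F}--\ref{sec:quad} we assume $\gamma\geq2$. Then $\phi_t(\Gamma)\geq0$ for all $t\geq0$, and $\phi_t(\gamma)$ is increasing and at least $t$.

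\subsection{A convolution formula}
Let $F_k(t)$ be the $F$-polynomial of $T_k(t)$, for $t\geq0$. For $t\not\equiv\eta_k$ put
\[Y_k(t)=y^{c_k(t)}\prod_iF_i(t)^{\Delta_{ik}-\Gamma_{ik}},\qquad p_k(t)=\log(1+Y_k(t)).\]
By Theorem~\ref{thm:F} and \eqref{eq:C}, for $t\geq1$ we have
\[F_k(t+1)F_k(t-1)=(1+Y_k(t))\prod_iF_i(t)^{\Gamma_{ik}}.\]
So each $F_k(t)$ has constant term $1$. Formula \eqref{eq:green} and the relation $\Gamma\Delta=\Delta\Gamma$ give
\begin{gather}
\log F(t)=\sum_{s=1}^{t-1}p(s)\,\phi_{t-s}(\Gamma),\label{eq:conv}\\
\log Y(t+1)+\log Y(t-1)=\log Y(t)\,\Gamma+p(t)(\Delta-\Gamma).\label{eq:Y}
\end{gather}
These hold for positive real $y$, and \eqref{eq:conv} also holds in $\Q[[y]]$. It is an instance of the product formula for $F$-polynomials in \cite{Gup,LMN}.

For $u\in\R^n$, let $\bff^u_k(t)$ be the maximum of $u\alpha$ over the monomials $y^\alpha$ of $F_k(t)$. Substitute $y=e^{ru}$, divide by $r$, and let $r\to\infty$. Then \eqref{eq:Y} becomes \eqref{eq:tropY}, with the same initial values, and \eqref{eq:conv} becomes
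\begin{equation}\label{eq:tropconv}
\bff^u(t)=\sum_{s=1}^{t-1}[\by^u(s)]_+\,\phi_{t-s}(\Gamma).
\end{equation}
As a function of $u$, $\bff^u_k(t)$ is nonnegative, monotone, positively homogeneous and subadditive. Since the coefficients of $F_k(t)$ are nonnegative integers,
\begin{equation}\label{eq:compare}
\bff_k^u(t)\leq\log F_k(t)(e^u)\leq\log F_k(t)(e^{u'})+\bff_k^{u-u'}(t).
\end{equation}

Put $G(t)=E_\bullet\phi_t(\Gamma)-E_\circ\phi_{t-1}(\Gamma)$. For $t\equiv\eta_k$, its column $k$ is $g_k(t)=(\phi_t(\Gamma)-\phi_{t-1}(\Gamma))e_k$. With $\hat y_j=\prod_ix_i^{b_{ij}}$, the separation formula of \cite{FZ} and its tropicalization read
\begin{equation}\label{eq:sep}
T_k(t)=x^{g_k(t)}F_k(t)(\hat y),\qquad \bt^\lambda(t)=\lambda G(t)+\bff^{\lambda B}(t).
\end{equation}
To verify this, note that $G(t)(\Delta-\Gamma)=BC_\Gamma(t)$. Hence at $y=\hat y$ the sequence $\tau(t)=(\log x)G(t)+\log F(t)$ satisfies
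\begin{equation}\label{eq:tau}
\tau(t)(\Delta-\Gamma)=\log Y(t),\qquad \tau(t+1)+\tau(t-1)=\tau(t)\Gamma+p(t).
\end{equation}
Together these give the logarithm of \eqref{eq:T}, and the initial values agree.

\subsection{Degree bounds}
For $t\geq2$ put
\[D(t)=\sum_{s=1}^{\min(t-1,\,h_\Delta)}\big(\phi_s(\delta)+\phi_{s-1}(\delta)\big)\,\phi_{t-s}(\gamma).\]
The first term shows that $D(t)\geq\phi_{t-1}(\gamma)\geq\phi_t(\gamma)/\gamma$.

\begin{proposition}\label{prop:deg}
The degrees of $F_k(t)$ and $T_k(t)$ are $O(D(t))$, and so is $\log F_k(t)(y)$ for each fixed $y\in\R^n_{>0}$. Moreover $\deg T_k(t)\geq c\,\phi_t(\gamma)$ for a constant $c>0$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:explicit}, $[\by^v(s)]_+$ equals $vC_\Delta(s)\leq(\phi_s(\delta)+\phi_{s-1}(\delta))v$ for $1\leq s\leq h_\Delta$, and vanishes for $s>h_\Delta$. So \eqref{eq:tropconv} gives $\bff_k^v(t)\leq D(t)v_k$, and $\deg F_k(t)=O(D(t))$. Next, $v|g_k(t)|=(\phi_t(\gamma)+\phi_{t-1}(\gamma))v_k$, and the monomial $x^{g_k(t)}$ occurs in $T_k(t)$. With \eqref{eq:sep}, this gives both bounds on $\deg T_k(t)$.

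Choose $r>\gamma$ so large that $e^{-(r-\gamma)sv_k}\leq2^{-s}v_k$ for all $k$ and all $s\geq1$. We claim that $\log F(t)\leq\phi_t(\gamma)v$ at the point $y=e^{-rv}$. This is clear for $t=0,1$. Suppose it holds up to time $t$. Using $F_i(s)\geq1$ and $\delta\leq\gamma$, we get for $1\leq s\leq t$
\[p_k(s)\leq Y_k(s)\leq\exp\big(-r\phi_s(\gamma)v_k+\delta\phi_s(\gamma)v_k\big)\leq2^{-s}v_k.\]
Now \eqref{eq:conv} gives the claim at time $t+1$. For any other $y=e^u$, apply \eqref{eq:compare} with $u'=-rv$ and bound $u+rv$ above by a multiple of $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(4)]
Here $\phi_t(\gamma)=\Theta(\kappa^t)$ and $D(t)=O(t\kappa^t)$, so Proposition~\ref{prop:deg} gives the first limit. At $x=(1,\dots,1)$ we have $T_k(t)=F_k(t)(1,\dots,1)$, whose logarithm is $O(t\kappa^t)$. The term $s=1$ of \eqref{eq:conv} bounds this logarithm below by a positive multiple of $vE_\circ\phi_{t-1}(\Gamma)e_k=\phi_{t-1}(\gamma)v_k$.
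\end{proof}

\section{Affine $\boxtimes$ finite pairs satisfy linear recurrences}\label{sec:linear}
Let $\gamma=2>\delta$. Then $D(t)=O(t)$, so $\deg F_k(t)=O(t)$ and $\deg T_k(t)=\Theta(t)$. Let $L$ be as in Lemma~\ref{lem:cheb}(3).

\subsection{Approximate recurrences}
Let $R=\Q[[y_1,\dots,y_n]]$, with maximal ideal $\mathfrak m$, and let $\ord$ denote the order of vanishing at $y=0$. Fix $k$ and $t_0\geq1$ with $t_0\equiv\eta_k$, and put $a_j=F_k(t_0+Lj)$ for $j\geq0$.

\begin{lemma}\label{lem:approx}
For each $m\geq1$ there are a monic polynomial $\sum_{r=0}^{d}Q_rz^r\in R[z]$ and a constant $K$ such that $\ord\big(\sum_rQ_ra_{j+r}\big)\geq mj-K$ for all $j\geq0$.
\end{lemma}
\begin{proof}
We work with sequences $(b(t))_{t\geq1}$ in $\mathfrak m$, multiplied termwise. Call $b$ \emph{geometric} if there is $\theta\in\mathfrak m$ with $b(t+L)=\theta b(t)$ for all $t$. Let $\mathcal G$ be the set of finite sums of geometric sequences. Let $\mathcal O_m$ be the set of sequences with $\ord b(t)\geq mt/L-O(1)$. A sequence of vectors belongs to one of these sets if each of its coordinates does. We have $\mathcal G\subset\mathcal O_1$, $\mathcal G\mathcal G\subset\mathcal G$ and $\mathcal O_m\mathcal O_{m'}\subset\mathcal O_{m+m'}$. We need two more closure properties.
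\begin{itemize}
\item[(a)] If $b\in\mathcal G+\mathcal O_m$, then $e^b-1$ and $\log(1+b)$ lie in $\mathcal G+\mathcal O_m$. Indeed, each power of $b$ does, and the terms of either series from $b^m$ on sum to an element of $\mathcal O_m$.
\item[(b)] The operator sending a vector sequence $b$ to $\sum_{r\geq1}b(t+r)\phi_r(\Gamma)$ preserves $\mathcal O_m$ and $\mathcal G$. Indeed, the entries of $\phi_r(\Gamma)$ are integers, and the operator is $R$-linear and commutes with the shift of $t$.
\end{itemize}

By Lemma~\ref{lem:cheb}(3), $c_i(t+L)-c_i(t)=2L\Pi_+e_i$. This vector is integral, nonnegative and nonzero, since $\Pi_+$ is the Perron--Frobenius projection on each component of $\Gamma$. Hence $Y$ and $p$ lie in $\mathcal O_1$. Using $\phi_{-r}=-\phi_r$, split \eqref{eq:conv} as
\[\log F(t)=\ell(t)+q(t),\qquad \ell(t)=\sum_{s\geq1}p(s)\phi_{t-s}(\Gamma),\qquad q(t)=\sum_{r\geq1}p(t+r)\phi_r(\Gamma).\]
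Both sums converge in $\mathfrak m$, and $q\in\mathcal O_1$. By Lemma~\ref{lem:cheb}(3) again, $\ell(t+L)-\ell(t)$ depends only on the parity of $t$. Therefore
\[Y_i(t)=Z_i(t)\exp\big((q(t)(\Delta-\Gamma))_i\big),\qquad\text{where } Z_i(t)=y^{c_i(t)}\exp\big((\ell(t)(\Delta-\Gamma))_i\big),\]
and $Z_i$ is geometric on each residue class modulo $L$. Thus $Z\in\mathcal G$.

Suppose that $q\in\mathcal G+\mathcal O_m$. By (a), $Y_i\in Z_i(1+\mathcal G+\mathcal O_m)\subset\mathcal G+\mathcal O_{m+1}$. By (a) and (b), first $p$ and then $q$ lie in $\mathcal G+\mathcal O_{m+1}$. By induction, $q\in\mathcal G+\mathcal O_m$ for every $m$.

Finally, $F_k(t)=e^{\ell_k(t)}e^{q_k(t)}$, and $\ell_k(t_0+Lj)$ is an affine function of $j$. By (a), we can write $a_j=\sum_{i=1}^d\alpha_i\theta_i^j+\varepsilon_j$ with $\alpha_i,\theta_i\in R$ and $\ord\varepsilon_j\geq mj-K$. The polynomial $\prod_i(z-\theta_i)$ has the required property.
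\end{proof}

\subsection{Exact recurrences}
The following argument adapts the Borel--Dwork rationality criterion \cite{Dwo}. It uses Kronecker's criterion: a series $\sum a_jz^j$ over a field is rational if and only if the Hankel determinants $\mathcal H_M=\det(a_{i+j})_{0\leq i,j<M}$ vanish for all large $M$.

\begin{proof}[Proof of the recurrence in Theorem~\ref{thm:main}(2)]
Choose $K_0$ with $\deg a_j\leq K_0(j+1)$. Then $\mathcal H_M$ is a polynomial in $y$ of degree at most $K_0M^2$. Apply Lemma~\ref{lem:approx} with $m>2K_0$. For $j\geq d$, replace column $j$ of the Hankel matrix by the combination of the original columns $j-d,\dots,j$ with coefficients $Q_0,\dots,Q_d$. This is a unitriangular transformation, and the entries of the new column $j$ have order at least $m(j-d)-K$. Hence
\[\ord\mathcal H_M\geq\sum_{j=d}^{M-1}\big(m(j-d)-K\big)=\frac m2M^2-O(M).\]
For large $M$ this exceeds the bound on the degree, so $\mathcal H_M=0$.

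These polynomial identities survive the substitution $y=\hat y$. So $\sum_ja_j(\hat y)z^j$ is rational over $\Q(x)$. By Lemma~\ref{lem:cheb}(3), $g_k(t_0+Lj)$ is affine in $j$, and \eqref{eq:sep} shows that $\sum_jT_k(t_0+Lj)z^j$ is rational. Combining the residue classes modulo $L$, we see that the sequence $T_k(\eta_k+2j)$ satisfies a linear recurrence for large $j$.

The characteristic polynomials of the recurrences that hold for all large $j$ form a nonzero ideal of $\Q(x)[z]$. Its monic generator has nonzero constant term, because a factor $z$ could be removed. Let $S$ be the automorphism of $\Q(x)$ with $S(T_i(t))=T_i(t+2)$ for all $i,t$. Acting on coefficients, $S$ preserves the ideal, so it fixes the generator. Applying powers of $S^{-1}$ to the corresponding recurrence shows that it holds for all $j\in\Z$.
\end{proof}

\subsection{Growth of the values}

\begin{proof}[Proof of the limit in Theorem~\ref{thm:main}(2)]
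Fix $x\in\R^n_{>0}$, set $y=\hat y$, and let $\tau(t)=\log T(t)$. By \eqref{eq:conv} and Proposition~\ref{prop:deg}, $\sum_{s=1}^{t-1}(t-s)\,p(s)w=O(t)$. Since $p\geq0$, the series $\sum_sp(s)$ converges. In particular $Y(t)\to0$. By Lemma~\ref{lem:cheb}(3) and dominated convergence, $\tau(t)/t$ converges along even $t$ and along odd $t$. Let $\sigma$ be the sum of the two limits. We must show that every entry of $\sigma$ is positive.

From \eqref{eq:tau} we get $\sigma\Gamma=2\sigma$. From $\tau(t+1)+\tau(t-1)\geq\tau(t)\Delta$ we get $\sigma(2I-\Delta)\geq0$. As $(2I-\Delta)^{-1}=\sum_{j\geq0}2^{-j-1}\Delta^j\geq0$, it follows that $\sigma\geq0$. Also $\sigma(\Gamma+\Delta)\leq4\sigma$, so a zero entry of $\sigma$ forces its neighbors to vanish. By connectedness, it remains to rule out $\sigma=0$.

By \eqref{eq:tau}, the sequence $\tau(t)w$ is convex. If $\sigma=0$, it is also $o(t)$, and hence nonincreasing. But $(2-\delta)\,\tau(t)w=-\log Y(t)\,w\to+\infty$, a contradiction.
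\end{proof}

\section{Affine $\boxtimes$ affine pairs have quadratic growth}\label{sec:quad}
Let $\gamma=\delta=2$. Now $D(t)$ is cubic in $t$, so Proposition~\ref{prop:deg} is not enough. However, by \eqref{eq:sep} we only need $\bff^u$ for $u$ in the row space
\[W=\{\lambda B:\lambda\in\R^n\}.\]
This is also the row space of $\Gamma-\Delta$. It is stable under $E_\circ$, $E_\bullet$ and $\Gamma$, and $uw=0$ for all $u\in W$.

\subsection{The upper bound}

\begin{proposition}\label{prop:quad}
There is a constant $K$ such that $\bff^u_k(t)\leq K\|u\|t^2$ for all $u\in W$ and all $k,t$.
\end{proposition}
\begin{proof}
By subadditivity and homogeneity, applied to a basis of $W$ and its negative, it suffices to show that $\bff^u(t)=O(t^2)$ for each fixed $u=\lambda B$. Write
\[u=u'+u'',\qquad u'=\lambda E(\Gamma-2I),\qquad u''=\lambda E(2I-\Delta).\]
For each $z\in[-2,2]$, the sequence $(z-2)(\phi_t(z)+\phi_{t-1}(z))$ is bounded. Hence $u'C_\Gamma(t)$ and $u''C_\Delta(t)$ are bounded.

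The vector $vE$ is an eigenvector of both $\Gamma$ and $\Delta$ with eigenvalue $-2$, and $\phi_t(-2)+\phi_{t-1}(-2)=(-1)^{t-1}$. So whenever $t\not\equiv\eta_k$, entry $k$ of both $vEC_\Gamma(t)$ and $vEC_\Delta(t)$ equals $v_k$. For large $r$ we therefore have
\[(u'-rvE)\,C_\Gamma(t)\leq0\qquad\text{and}\qquad(u''+rvE)\,C_\Delta(t)\geq0\qquad\text{for all }t.\]
Because of their signs, these two bounded sequences solve \eqref{eq:tropY}. By \eqref{eq:tropconv}, $\bff^{u'-rvE}(t)=0$ and $\bff^{u''+rvE}(t)=O(t^2)$. Subadditivity gives $\bff^u(t)=O(t^2)$.
\end{proof}

To bound values as well as degrees, we need one positive solution of the right size.

\begin{lemma}\label{lem:special}
There are $\xi\in\R^n$ and $a\in\R$ such that $T_k(t)=\exp\big(v_k(\xi_k+at^2)\big)$ satisfies the relations in \eqref{eq:T}.
\end{lemma}
\begin{proof}
Define $\Psi:\R^n\to\R^n$ by
\[\Psi_k(\xi)=\frac1{2v_k}\log\Big(\exp\sum_i\xi_iv_i\Gamma_{ik}+\exp\sum_i\xi_iv_i\Delta_{ik}\Big).\]
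This map is monotone and commutes with adding a constant to all coordinates. Its graph has an edge $k\to i$ when $\Psi_k(re_i)\to\infty$ as $r\to\infty$, that is, when $b_{ik}\neq0$. So the graph is strongly connected. By the nonlinear Perron--Frobenius theorem of Gaubert--Gunawardena \cite{GG}, any map with these three properties satisfies $\Psi(\xi)=\xi+(a,\dots,a)$ for some $\xi$ and $a$. Both sides of \eqref{eq:T} then have logarithm $2v_k(\xi_k+a+at^2)$.
\end{proof}

\subsection{A proper first integral}
We treat two cases together. In the \emph{tropical case}, let $\psi(z)=[z]_+$ and $\zeta(t)=\by^u(t)$. In the \emph{positive case}, let $\psi(z)=\log(1+e^z)$ and $\zeta(t)=\log Y(t)$ at $y=e^u$. In both cases $u\in W$, $\zeta(1)=uE_\circ$, $\zeta(0)=-uE_\bullet$, and
\[\zeta(t+1)=-\zeta(t-1)+\zeta(t)\Gamma+\psi(\zeta(t))(\Delta-\Gamma),\]
where $\psi$ is applied to the entries with $\eta_k\not\equiv t$. So $\zeta(t)\in W$ for all $t$. Each step negates one summand of $W=WE_\circ\oplus WE_\bullet$ and adds to it a continuous function of the other. Hence the two-step map $\Phi(u)=\zeta(3)-\zeta(2)$ is a homeomorphism of $W$ that preserves Lebesgue measure. Put
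\[\rho(s)=\psi(\zeta(s))\,w\geq0,\qquad A_t(u)=\frac1{t^2}\sum_{s=1}^{t-1}(t-s)\rho(s).\]
By \eqref{eq:tropconv} and \eqref{eq:conv}, $t^2A_t(u)$ equals $\bff^u(t)w$ in the tropical case and $\log F(t)(e^u)\,w$ in the positive case.

\begin{proposition}\label{prop:limit}
In both cases, $\zeta(t)$ is bounded for $t\geq0$, and $A(u)=\lim_tA_t(u)$ exists and is finite for every $u\in W$. The limit is positive, except at $u=0$ in the tropical case.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:quad}, together with subadditivity or \eqref{eq:compare}, the functions $A_t$ have a common Lipschitz constant $K_1$ on $W$. They are bounded at one point: at $0$ in the tropical case, and by Lemma~\ref{lem:special} and \eqref{eq:sep} in the positive case. Thus $A=\limsup_tA_t$ is finite and $K_1$-Lipschitz. Since $t^2A_t(\Phi(u))=(t+2)^2A_{t+2}(u)+O(t)$, we have $A\circ\Phi=A$.

\emph{Lower bound.} Consider first the tropical case. Since $\zeta(s)w=0$, we have $\rho(s)=\frac12|\zeta(s)|\,w$. Let $u\in W\cap\Z^n$ be nonzero. Then every $\zeta(s)$ is integral. No two consecutive ones vanish, because the recurrence is reversible. So $\rho(s)+\rho(s+1)\geq\frac12\min_kw_k$, and
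\[A(u)\geq c_0:=\tfrac18\min_kw_k.\]
Now suppose that $A(u)=0$ for some nonzero $u\in W$. The lattice $W\cap\Z^n$ spans $W$. By Dirichlet's approximation theorem, there are arbitrarily large integers $m$ such that $mu$ lies within $c_0/(2K_1)$ of a lattice point $u_0$. For large $m$ we have $u_0\neq0$, and yet $A(u_0)\leq mA(u)+c_0/2<c_0$. This is a contradiction. By homogeneity and continuity, $A(u)\geq c\|u\|$ on $W$ for some $c>0$.

By \eqref{eq:compare}, the same inequality holds in the positive case. In that case $\zeta(s)w=0$ also gives $\rho(s)\geq\log2\cdot\min_kw_k$, so $A>0$ everywhere. In both cases the sublevel sets of $A$ are compact and $\Phi$-invariant, and so $\zeta(t)$ is bounded.

\emph{Convergence.} On each sublevel set, apply Birkhoff's ergodic theorem to $\Phi$ and the continuous function $u\mapsto\rho(1)+\rho(2)$. It shows that $\frac1t\sum_{s=1}^t\rho(s)$ converges for almost every $u\in W$. For such $u$, the sequence $A_t(u)$ converges to half of that limit. So the $A_t$ converge on a dense set. They have a common Lipschitz constant, so they converge everywhere.
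\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
In the tropical case let $\tau(t)=\bt^\lambda(t)$ and $u=\lambda B$. In the positive case let $\tau(t)=\log T(t)$ and $u=(\log x)B$. By \eqref{eq:TtoY}, \eqref{eq:tau} and Proposition~\ref{prop:limit}, the sequences
\[\tau(t)(\Delta-\Gamma)\qquad\text{and}\qquad\tau(t+1)+\tau(t-1)-\tau(t)\Gamma\]
are bounded. Decompose $\tau(t)$ along the joint eigenspaces of $(\Gamma,\Delta)$. Where the two eigenvalues differ, the component is bounded, by the first sequence. Where they agree and lie in $(-2,2)$, the component is $O(t)$, by the second sequence and \eqref{eq:green}. By the Perron--Frobenius theorem, the two remaining eigenspaces are spanned by $v$ and $vE$. On a single color class these vectors are proportional. Hence $\tau_k(t)=\alpha(t)v_k+O(t)$ for $\eta_k\equiv t$, with $\alpha(t)$ independent of $k$.

Since $vE$ and $w$ have different eigenvalues, $vEw=0$. We may thus normalize $vE_\circ w=vE_\bullet w=1$. By \eqref{eq:sep}, $\alpha(t)=\tau(t)w+O(t)=t^2A_t(u)+O(t)$. Therefore
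\[\lim_{t\to\infty}t^{-2}\tau_k(t)=A(u)\,v_k.\]
The positive case is the claim about values. For degrees, note that $\deg T_k(t)$ is the maximum of $\bt^\lambda_k(t)$ over $\lambda\in\{\pm1\}^n$, and that $\lambda B\neq0$ for at least one such $\lambda$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
Our proofs do not determine the order $M$ of the recurrences in case (2). They also do not settle the Arnold--Liouville integrability of the $Y$-system in case (3), which is a further conjecture of \cite{GP3}.
\end{remark}

\section{Colored mutations}\label{sec:color}
Theorem~\ref{thm:color} follows from a monotonicity property of arbitrary mutation sequences. Fix an exchange matrix and a sequence of indices $k_1,\dots,k_m$. Mutate $u\in\R^n$ along this sequence by \eqref{eq:mut}, and let $z_i(u)$ be coordinate $k_i$ just before the $i$th mutation. Let $\mathcal N(u)$ be the number of $i$ with $z_i(u)>0$. Call $u$ \emph{regular} if no $z_i(u)$ vanishes. The maps \eqref{eq:mut} are piecewise linear homeomorphisms, so the regular points form a dense open set on which $\mathcal N$ is locally constant.

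\begin{lemma}\label{lem:mono}
If $u\leq u'$ are regular, then $\mathcal N(u)\leq\mathcal N(u')$.
\end{lemma}
\begin{proof}
Choose a finite hyperplane arrangement such that, on each open chamber, every partial composition of the mutations is linear and no $z_i$ vanishes. After a small perturbation, $u$ and $u'$ lie in open chambers, all entries of $u'-u$ are positive, and the segment from $u$ to $u'$ meets the hyperplanes one at a time. Consider one crossing, at a point $u_0$ in the relative interior of a facet $\mathsf F$. If $u_0$ is regular, $\mathcal N$ does not change there.

Otherwise some $z_i$ vanishes at $u_0$. Each $z_i$ is linear and of weakly constant sign on $\mathsf F$, so if it vanishes at $u_0$ then it vanishes on $\mathsf F$. Thus the image of $\mathsf F$ in some seed of the sequence lies in a coordinate hyperplane. By Theorem~\ref{thm:walls}, its image in every seed lies in the corresponding set $\mathfrak D$. This image spans a hyperplane, which must then be one of the countably many hyperplanes in that theorem. It separates the images of the two chambers adjacent to $\mathsf F$. Let $\beta$ be its normal vector pointing toward the image of the chamber that the segment enters. Then $\beta\geq0$ or $\beta\leq0$ in each seed. In the initial seed $\beta\geq0$, because $(u'-u)\beta>0$.

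We follow the sign of $\beta$ through the $i$th mutation, with $k=k_i$. If $z_i(u_0)\neq0$, the mutation is linear near the image of $u_0$, and it leaves the entries $\beta_j$ with $j\neq k$ unchanged. They are not all zero, so $\beta$ keeps its sign. If $z_i(u_0)=0$, then up to scaling $\beta$ changes from $\pm e_k$ to $\mp e_k$. In this case $z_i$ changes from negative to positive along the segment if $\beta$ was $e_k$, and from positive to negative if $\beta$ was $-e_k$. So, in order of $i$, the contributions to the change of $\mathcal N$ are $+1,-1,+1,\dots$. Their sum is $0$ or $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:color}]
After shifting time, and exchanging the names of the colors if needed, we may consider the time steps $1\leq t\leq t_1$. Take the corresponding bipartite mutation sequence. The numbers $z_i(u)$ are then the $\by^u_k(t)$ with $1\leq t\leq t_1$. By \eqref{eq:TtoY}, the number of $\Delta$-mutations is $\mathcal N(\lambda B)$.

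Any $h_\Delta$ consecutive time steps contain $nh_\Delta/2$ mutations. This is clear if $h_\Delta$ is even, and if it is odd then $P_\Delta$ shows that the color classes have equal size. The same holds for $h_\Gamma$ when it is finite.

For (1), take $t_1=h_\Gamma+h_\Delta$. By Lemmas~\ref{lem:cheb} and~\ref{lem:explicit}, the points $\pm rv$ with $r>0$ are regular. The positive entries of $\by^{rv}(t)$ are those with $1\leq t\leq h_\Delta$, and the positive entries of $\by^{-rv}(t)$ are those with $h_\Gamma<t\leq t_1$. Hence $\mathcal N(\pm rv)=nh_\Delta/2$. For large $r$ we have $-rv\leq\lambda B\leq rv$, and Lemma~\ref{lem:mono} gives $\mathcal N(\lambda B)=nh_\Delta/2$. The remaining $nh_\Gamma/2$ mutations are $\Gamma$-mutations.

For (2), take any $t_1\geq h_\Delta$. Since $h_\Gamma=\infty$, the same lemmas show that $rv$ is regular and $\mathcal N(rv)=nh_\Delta/2$. Choose a regular $u$ so close to $\lambda B$ that $\mathcal N(\lambda B)\leq\mathcal N(u)$. For large $r$, Lemma~\ref{lem:mono} gives $\mathcal N(u)\leq\mathcal N(rv)$. The bound does not depend on the time interval, so it holds over all of $\Z$.
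\end{proof}

The bound in (2) is attained whenever $B$ is invertible, by taking $\lambda=vB^{-1}$.

\end{document}
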